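\documentclass[a4paper]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}

\title{Incompleteness of root functions for elliptic operators with real measurable coefficients}
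\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Keldysh, Browder and Agmon, the root functions of the Dirichlet problem for a real uniformly elliptic operator $a^{ij}D_{ij}$ are complete if the coefficients are continuous. We show that in every dimension $d\ge4$ this is false for measurable coefficients, and even for coefficients that are locally H\"older continuous away from a single point. The closed span of the root functions has infinite codimension, whatever boundary condition is imposed. The same happens for real nonsymmetric operators in divergence form. We also obtain an autonomous Fokker--Planck equation with a compactly supported solution that decays faster than every exponential. In the plane we prove completeness for all measurable coefficients. The case $d=3$ is left open.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Fix an integer $d\ge2$ and a number $\delta\in(0,1]$. Let $a=[a^{ij}(x)]$ be a measurable function on $\bR^d$, with values in the \emph{real} $d\times d$ matrices, such that
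\begin{equation}\label{ell}
a^{ij}(x)\xi_i\xi_j\ge\delta|\xi|^2,\qquad |a(x)\xi|\le\delta^{-1}|\xi|\qquad\text{for all }x,\xi\in\bR^d .
\end{equation}
We consider the operators
\[
\cL u=a^{ij}D_{ij}u,\qquad \cM u=D_i(a^{ij}D_ju),
\]
acting on complex-valued functions. In the case of $\cL$, the matrix $a$ is taken to be symmetric.

Our subject is the \emph{completeness problem} for these operators in a bounded domain $\Omega$ with the Dirichlet condition. It asks whether
\begin{equation}\label{complete}
\overline{\operatorname{span}}\ \bigcup_{\lambda\in\bC}\ \bigcup_{k\ge1}\ker(\cL-\lambda)^k=L_2(\Omega),
\end{equation}
and likewise for $\cM$. The elements of these kernels are called root functions, or generalized eigenfunctions. Property \eqref{complete} is the least that an eigenfunction expansion requires.

The spectral theory of non-self-adjoint elliptic operators goes back to Carleman \cite{Ca}. Completeness for the Dirichlet problem with a real, sufficiently smooth principal part was proved by Keldysh \cite{Ke51,Ke71} and Browder \cite{Br}. Agmon \cite{Ag} treated general boundary problems, and his theorem gives \eqref{complete} in a smooth domain as soon as $a$ is continuous on $\overline\Omega$. Later work has dealt with conical points \cite{EKS,Kr}, Lipschitz domains \cite{Agr}, and discontinuous boundary operators \cite{ST}.

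Elliptic operators with incomplete root functions are also known; see Seeley \cite{Se} and Agranovich and Markus \cite{AM}. Those examples rely on a complex principal symbol. The operators $\cL$ and $\cM$ have real principal symbols and obey the maximum principle and Harnack's inequality. To our knowledge it has not been decided whether \eqref{complete} holds for them under \eqref{ell} alone.

We show that the answer is negative for both operators when $d\ge4$, and that one point of discontinuity is enough. Thus the continuity assumption in Agmon's theorem cannot be given up even at a single point. For $d=2$ we show that the answer is positive. Neither argument covers $d=3$.

\subsection{\textbf{The resolvent approach and its limits}}

The inverse of a second-order elliptic operator normally belongs to the Schatten class $\mathfrak S_p$ for $p>d/2$. The Phragm\'en--Lindel\"of principle then gives completeness, provided the resolvent is controlled on rays that cut the plane into sectors of opening less than $2\pi/d$; see Proposition \ref{DS}. For continuous real coefficients, freezing the coefficients gives this control on every ray except the negative axis. For measurable coefficients one only gets a sector somewhat wider than a half-plane (Lemma \ref{sector}). This is enough when $d=2$.

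In higher dimensions we make a real operator reproduce a complex one. The model is
\begin{equation}\label{model}
H=-\frac{d^2}{ds^2}+q(s),\qquad q(s)=m^4(1+\ri s)^{4/5},\quad s\in\bR,
\end{equation}
where $m\ge1$ and the principal branch is used. This operator is sectorial and has empty spectrum. We place in a ball an infinitely long tube whose thickness at arclength $s$ is about $|q(s)|^{-1/2}$. Let $Pu(s)$ be the integral of $u$ over the cross-section at $s$ against a fixed complex function $\psi$. We choose $\psi$ and the real matrix $a$ so that
\begin{equation}\label{inter}
P\cL u=(Pu)''-q\,Pu
\end{equation}
for all $u$. Then $P$ must annihilate every root function.

Two things are needed for \eqref{inter}. First, $\psi$ must have compact support in the cross-section, so that no boundary terms appear. At the same time it must be an adjoint eigenfunction of a family of real operators whose eigenvalues fill a sector. We build it in Lemma \ref{wall} by a variant of the counterexamples to unique continuation of Pli\'s \cite{Pl} and Miller \cite{Mi}. A compactly supported eigenfunction of a symmetric second-order operator was obtained in this way by Filonov \cite{Fi}; see also \cite{KLP}. Second, the imaginary part of $q$ comes from a large drift, and $\cL$ has no drift. We remove it by embedding the tube with harmonic coordinates, a device familiar from Zvonkin's work \cite{Zv}.

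Section \ref{sec2} contains the statements. Section \ref{sec3} prepares the model operator, the function $\psi$ and the core curve of the tube. The theorems are proved in Section \ref{sec4}.

\section*{Notation}

We write $\ri=\sqrt{-1}$ and $\langle s\rangle=(1+s^2)^{1/2}$. The coordinate vectors are $\be_k$, and $B_R$ is the open ball of radius $R$ about the origin. Repeated coordinate indices are summed, and $|\cdot|$ is the operator norm when applied to a matrix. The Lebesgue and Sobolev spaces are $L_p$ and $W^k_p$, and $C^{1/3}$ is the H\"older class of exponent $1/3$. Positive constants $c$ and $C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

For $d\ge4$ and a positive integer $m$ we put $\bT_m=\bR^{d-2}/(2\pi m\bZ)^{d-2}$. Points of $\bR\times\bT_m$ are written $z=(r,y)$, and $|z-z'|$ is the flat distance.

\section{Preliminaries and main results}\label{sec2}

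With discontinuous coefficients there are several ways to realize $\cL$ as an operator. Our examples do not depend on this choice, so we use a weak notion of root function. We call $u$ a \emph{local root function} of $\cL$ if there are $\lambda\in\bC$ and functions
\[
u_0=0,\ u_1,\ \dots,\ u_k=u\quad\text{in}\quad L_{1,\mathrm{loc}}(B_1)\cap W^2_{1,\mathrm{loc}}(B_1\setminus\{0\})
\]
such that
\begin{equation}\label{chain}
\cL u_j=\lambda u_j+u_{j-1}\quad\text{a.e. in }B_1,\qquad j=1,\dots,k .
\end{equation}
For $\cM$ we replace $W^2_{1,\mathrm{loc}}$ by $W^1_{1,\mathrm{loc}}$ and read \eqref{chain} in the sense of distributions in $B_1\setminus\{0\}$. No boundary condition is imposed.

\begin{theorem}\label{thmL}
Let $d\ge4$. There is a real symmetric $a$ satisfying \eqref{ell} with some $\delta=\delta(d)$ and having the following properties.
\begin{enumerate}
\item[(i)] $a\in C^{1/3}_{\mathrm{loc}}(\bR^d\setminus\{0\})$, and $a$ is the identity matrix outside $B_1$.
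\item[(ii)] There is an infinite-dimensional space $\cV$ of continuous functions with compact support in $B_1\setminus\{0\}$ such that
\[
\int_{B_1}uv\,dx=0
\]
for every $v\in\cV$ and every local root function $u$ of $\cL$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thmM}
Let $d\ge4$. There is a real nonsymmetric $a$ satisfying \eqref{ell} for which \textup{(i)} and \textup{(ii)} hold with $\cM$ in place of $\cL$.
\end{theorem}

\begin{remark}[Boundary problems]
Let $\Omega\supset B_1$ be a bounded domain. A root function of any boundary problem in $\Omega$ restricts to a local root function. For $\cL$ this includes viscosity solutions and locally uniform limits of solutions with mollified coefficients, since by (i) and Schauder's theory they are $C^2$ away from the origin. Hence the closed span of the root functions has infinite codimension in $L_p(\Omega)$ for every $p\in[1,\infty)$, and \eqref{complete} fails. After a translation and a dilation the examples fit into any given domain.
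\end{remark}

The example also yields a solution of the adjoint evolution equation that has no leading exponential term.

\begin{corollary}\label{small}
For the operator of Theorem \ref{thmL} there is a real function $v$ on $[0,\infty)\times\bR^d$, vanishing for $x$ outside a compact subset of $B_1$, such that $v(0,\cdot)\ne0$,
\[
\int v(t,x)\varphi\,dx-\int v(0,x)\varphi\,dx=\int_0^t\!\!\int v(t',x)\,\cL\varphi\,dx\,dt'
\]
for all $t>0$ and $\varphi\in C^2(\bR^d)$, and
\[
\sup_x|v(t,x)|\le C_\gamma e^{-\gamma t}\qquad\text{for all }\gamma>0,\ t\ge0 .
\]
\end{corollary}

In the plane no regularity is needed. For a bounded smooth domain $\Omega\subset\bR^2$, let $\cD$ be the space of functions in $W^2_2(\Omega)$ that vanish on $\partial\Omega$. It is classical that $\cL:\cD\to L_2(\Omega)$ is an isomorphism for every measurable symmetric $a$ satisfying \eqref{ell}; see \cite{Ta} or \cite[Chapter 3]{LU}.

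\begin{theorem}\label{thm2}
Let $\Omega\subset\bR^2$ be a bounded smooth domain, and let $a$ be measurable, symmetric and satisfy \eqref{ell}. Then the root functions of $\cL$ with domain $\cD$ are complete in $L_2(\Omega)$ and in $\cD$.
\end{theorem}

The positive results for $\cM$ that should be compared with Theorem \ref{thmM} are standard consequences of Proposition \ref{DS}; see \cite{Agr} for this theory. The numerical range of $-\cM$ lies in a sector of opening less than $\pi$, which gives completeness for $d=2$. If $a\in C(\overline\Omega)$, its skew part is the sum of a small matrix and a smooth one, and the smooth one contributes only a first-order term. After a shift, the numerical range then lies in an arbitrarily thin sector, and completeness holds for all $d$.

\section{Auxiliary results}\label{sec3}

We first record the abstract completeness criterion \cite[Theorem XI.9.29 and Corollary XI.9.31]{DS}.

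\begin{proposition}\label{DS}
Let $T$ be a closed, densely defined operator in a Hilbert space with $T^{-1}\in\mathfrak S_p$, $1\le p<\infty$. Suppose that finitely many rays from the origin cut $\bC$ into sectors of opening less than $\pi/p$, and that on each ray $(\lambda-T)^{-1}$ exists and is polynomially bounded for large $|\lambda|$. Then the root vectors of $T$ are complete.
\end{proposition}

Next we turn to the model \eqref{model}. We have $\Re q\ge\cos(2\pi/5)|q|$ and $|q|\to\infty$. The form $\int(|U'|^2+q|U|^2)\,ds$ therefore defines an m-sectorial operator $H$ in $L_2(\bR)$ with compact inverse. The following proof uses complex translations, as in the study of the Stark effect \cite{AH,He}.

\begin{lemma}\label{ode}
Let $\lambda\in\bC$. If $U''=(q+\lambda)U$ on $\bR$ and $\langle s\rangle^{-n}U\in L_1(\bR)$ for some $n$, then $U=0$. In particular, $H$ has empty spectrum.
\end{lemma}

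\begin{proof}
Put $\phi=|U|^2$. For some $s_0$ we have $\phi''\ge2\Re(q+\lambda)\phi\ge\phi$ when $|s|\ge s_0$, that is, $(\phi'+\phi)'\ge\phi'+\phi$. If $\phi'+\phi$ were positive at a point $s\ge s_0$, then $\phi$ would grow exponentially, contrary to the assumption. Hence $\phi'+\phi\le0$ on $[s_0,\infty)$, and $\phi$ decays exponentially at $+\infty$. The same holds at $-\infty$. By the equation, $U\in W^2_2(\bR)$, and all real translates of $U$ belong to the domain of $H$.

The function $q$ is holomorphic in the half-plane $\Im\zeta<1$, and there $|q'(\zeta)|\le m^4(1-\Im\zeta)^{-1/5}$. So multiplication by $Q_\zeta=q(\cdot+\zeta)-q$ is a holomorphic family of bounded operators, and
\[
T(\zeta)=I+(Q_\zeta+\lambda)H^{-1},\qquad \Im\zeta<1,
\]
is a holomorphic family of compact perturbations of the identity.

Suppose that $U\neq0$. For real $\zeta$ we have $(H+Q_\zeta+\lambda)U(\cdot+\zeta)=0$, so $T(\zeta)$ is not invertible. By the analytic Fredholm theorem, $T(\zeta)$ has a nontrivial kernel for every $\zeta$. Taking $\zeta=-\ri\sigma$ with $\sigma>0$, we find $W\ne0$ such that
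\[
\int_\bR\Big(|W'|^2+\big(m^4(1+\sigma+\ri s)^{4/5}+\lambda\big)|W|^2\Big)\,ds=0 .
\]
The real part of the potential here is at least $\cos(2\pi/5)(1+\sigma)^{4/5}+\Re\lambda$. It is positive for large $\sigma$, a contradiction.
\end{proof}

The next lemma provides the function on the cross-section. In it, $z=(r,y)\in\bR\times\bR^{d-2}$, and $D_k$, $D_{kl}$ are derivatives in $y$.

\begin{lemma}\label{wall}
Let $d\ge4$. There exist a number $\mu>0$, a Lipschitz function $\kappa:\bR\to\bR^{d-2}$, a smooth complex function $\psi(z)\not\equiv0$, and real symmetric $(d-2)\times(d-2)$ matrices $E(z)$, $\widetilde E(z)$ of class $C^{1/3}$ with the following properties. The functions $\kappa(r)$, $\psi$, $E$, $\widetilde E$ vanish for $|r|\ge1$ and are $2\pi$-periodic in each $y_k$. We have $|E|,|\widetilde E|\le1/2$, the products $E\psi$ and $\widetilde ED_y\psi$ are smooth, and
\begin{align}
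\Delta_z\psi+D_{kl}(E^{kl}\psi)&=-\mu\psi,\label{w1}\\
\Delta_z\psi+D_k(\widetilde E^{kl}D_l\psi)&=-\mu\psi,\label{w2}\\
\kappa(r)\cdot D_y\psi&=\ri\psi.\label{w3}
\end{align}
\end{lemma}

\begin{proof}
Let $N$ be a large integer. Constants in this proof do not depend on $N$ or on the index $j$. We work in $|r|<1$ and extend everything by zero at the end.

\medskip\noindent\emph{An approximate eigenfunction.}
Put
\[
\rho=\tan(\pi r/2),\qquad \Lambda=\langle\rho\rangle\asymp(1-|r|)^{-1},\qquad \omega=N\Lambda^2,\qquad\mu=N^4,
\]
\[
\Phi=\pi^{-1}N^2\big(\rho^2-\log(1+\rho^2)\big),\qquad K=N^2(1+\rho^6)^{1/2}.
\]
Then $\rho'=\pi\Lambda^2/2$, $\Phi'=N^2\rho^3$ and $K^2=\mu+(\Phi')^2$. Also $K\asymp N^2\Lambda^3$, so that $\omega/K\asymp(N\Lambda)^{-1}$.

Take a real $\chi\in C^\infty(\bR)$ supported in $[-2/3,2/3]$ with $\sum_{j\in\bZ}\chi(\cdot-j)^2=1$, and set
\[
\chi_j(r)=\chi(N\rho-j),\qquad k_j=\big\lceil N^2(1+(j/N)^6)^{1/2}\big\rceil .
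\]
Let $\iota(j)=1$ for even $j$ and $\iota(j)=2$ for odd $j$. Define
\[
\theta_j=k_j\,y_{\iota(j)},\qquad \psi=e^{-\Phi}\sum_{j\in\bZ}\chi_je^{\ri\theta_j}.
\]
Note that $|\psi|=1$ at $r=0$. Differentiation gives
\begin{equation}\label{err}
(\Delta_z+\mu)\psi=e^{-\Phi}\sum_jf_je^{\ri\theta_j},\qquad
f_j=(K^2-k_j^2-\Phi'')\chi_j-2\Phi'\chi_j'+\chi_j''.
\end{equation}
The functions $f_j(r)$ are real. On the set $|N\rho-j|\le1$ we have
\[
k_j\asymp K,\quad |k_j-K|\le C\omega,\quad |K'|+|\Phi''|\le C\omega^2,\quad|\Phi'''|\le C\omega^3,\quad|\chi_j^{(n)}|\le C_n\omega^n .
\]
Consequently
\begin{equation}\label{fj}
|f_j|\le CK\omega,\qquad |f_j'|\le CK\omega^2 .
\end{equation}

\medskip\noindent\emph{Absorbing the error.}
Define the real symmetric array
\[
M_{j,n}=f_j\chi_n+\chi_jf_n-\chi_j\chi_n\sum_{\nu}f_\nu\chi_\nu .
\]
It obeys the bounds \eqref{fj} and vanishes outside $\operatorname{supp}\chi_j\cap\operatorname{supp}\chi_n$. Since $\sum_n\chi_n^2=1$, we have
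\begin{equation}\label{Mchi}
\sum_nM_{j,n}\chi_n=f_j .
\end{equation}
Introduce the linear forms $\ell_j(\xi)=\xi_{\iota(j)}/k_j$ on $\bR^{d-2}$ and the quadratic forms
\[
Q(p)=2p_1^2+5p_1p_2+2p_2^2,\qquad \widetilde Q(p)=p_1^2+4p_1p_2+p_2^2
\]
on $\bR^2$. Let $E$ be the symmetric matrix for which
\begin{equation}\label{Edef}
E\xi\cdot\xi=\sum_jM_{j,j}\,\ell_j(\xi)^2+\sum_jM_{j,j+1}\cos(\theta_j-\theta_{j+1})\,Q\big(\ell_j(\xi),\ell_{j+1}(\xi)\big),
\end{equation}
and define $\widetilde E$ by the same formula with $\widetilde Q$ in place of $Q$.

Fix $r$ and choose $j$ with $j\le N\rho<j+1$. Only the indices $j$ and $j+1$ then contribute. For $p\in\bZ^2$ write $\phi_p=\exp(\ri p_1\theta_j+\ri p_2\theta_{j+1})$. The frequency $\xi$ of $\phi_p$ satisfies $(\ell_j(\xi),\ell_{j+1}(\xi))=p$, and
\[
2\cos(\theta_j-\theta_{j+1})\,\phi_{(1,0)}=\phi_{(2,-1)}+\phi_{(0,1)} .
\]
Since $Q(2,-1)=0$ and $Q(0,1)=2$, it follows that
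\begin{equation}\label{act}
D_{kl}\big(E^{kl}e^{\ri\theta_j}\big)=-M_{j,j}e^{\ri\theta_j}-M_{j,j+1}e^{\ri\theta_{j+1}} .
\end{equation}
The symmetric bilinear form of $\widetilde Q$ takes the value $0$ on the pair $(2,-1)$, $(1,0)$ and the value $2$ on the pair $(0,1)$, $(1,0)$. Hence $D_k(\widetilde E^{kl}D_le^{\ri\theta_j})$ also equals the right side of \eqref{act}. Both identities remain true when $j$ and $j+1$ are exchanged. Together with \eqref{Mchi} they give
\[
D_{kl}(E^{kl}\psi)=D_k(\widetilde E^{kl}D_l\psi)=-e^{-\Phi}\sum_nf_ne^{\ri\theta_n}.
\]
In view of \eqref{err}, this proves \eqref{w1} and \eqref{w2} for $|r|<1$.

\medskip\noindent\emph{The drift.}
Take a real $\widetilde\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-2/3,2/3]$, and put
\[
\kappa(r)=\sum_j\widetilde\chi(N\rho-j)\,k_j^{-1}\,\be_{\iota(j)} .
\]
On $\operatorname{supp}\chi_j$ all other terms with index of the same parity as $j$ vanish. So $\kappa\cdot D_y\theta_j=1$ there, and \eqref{w3} follows. Moreover $|\kappa|\le C/K$ and $|\kappa'|\le C\omega/K$.

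\medskip\noindent\emph{Size and regularity.}
By \eqref{fj} and \eqref{Edef},
\[
|E|\le C\omega/K\le CN^{-1}(1-|r|),\qquad |D_zE|\le C\omega\le CN(1-|r|)^{-2},
\]
and the same holds for $\widetilde E$. Fix $N$ so large that $|E|,|\widetilde E|\le1/2$.

Consider two points at distance $\varepsilon\le1$. If $1-|r|\le2\varepsilon^{1/3}$ at both of them, use the first bound. Otherwise $1-|r|\ge\varepsilon^{1/3}$ on the segment between them, and the second bound applies. This shows that the extensions of $E$ and $\widetilde E$ by zero are in $C^{1/3}$. The extension of $\kappa$ is Lipschitz. Finally, each derivative of $\psi$, $E\psi$ and $\widetilde ED_y\psi$ is bounded by a constant times $e^{-\Phi}$ times a power of $\Lambda$. These functions therefore extend smoothly by zero, and \eqref{w1}--\eqref{w3} hold everywhere.
\end{proof}

The last ingredient is the core curve of the tube. From now on
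\[
h(s)=\langle s\rangle^{-2/5}.
\]

\begin{lemma}\label{curve}
There is a smooth curve $\Gamma:\bR\to\bR^4$ such that $|\Gamma'|=1$, $\Gamma(s)\to0$ as $|s|\to\infty$, $|\Gamma^{(n)}|\le C_nh^{1-n}$ for $n\ge1$, and
\begin{equation}\label{chord}
|\Gamma(s)-\Gamma(s')|\ge c\min\{|s-s'|,\ h(s)+h(s')\}\qquad\text{for all }s,s'\in\bR .
\end{equation}
\end{lemma}

\begin{proof}
For $j\ge0$ let $h_j=2^{-8j-1}$, $n_j=2^{7j+1}$ and $p_j=-2^{1-j}\be_1$. Thus $p_{j+1}=p_j+n_jh_j\be_1$. Consider the grid $p_j+h_j\{0,\dots,n_j-1\}^4$.

Choose a nearest-neighbour path that starts at $p_j$ and visits each point of the first layer $\{x_1=\text{const}\}$ once. Run through the successive layers along this path, alternately forwards and backwards. As $n_j$ is even, we end at $p_{j+1}-h_j\be_1$, and one more edge leads to $p_{j+1}$. We call the result the $j$th piece. It has edges of length $h_j$ and total length $n_j^4h_j=2^{20j+3}$.

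Concatenate the pieces and add their mirror images in $\{x_1=0\}$. Join $-2\be_1$ to $2\be_1$ by three edges through the points $\pm2\be_1-\be_2$. This gives a simple polygon with both ends tending to $0$. At arclength $s$ from its midpoint the edges have length $\asymp h(s)$, because $h_j\asymp(2^{20j})^{-2/5}$. Consecutive edges are collinear or perpendicular.

The distance between two disjoint edges is at least a constant times the length of the longer one. Indeed, edges of the pieces $j$ and $j+1$ are parallel to the axes and have endpoints in $h_{j+1}\bZ^4$. The $j$th piece is separated from the pieces of index at least $j+2$, and from all mirror images, by a gap of at least $2^{-j-1}\ge h_j$ in $x_1$. The claim is clear for the three joining edges. Hence the polygon satisfies \eqref{chord}.

Now round each right angle with a scaled copy of one fixed smooth convex arc, within distance $\varepsilon h$ of the vertex, and parametrize by arclength. This moves points by at most $C\varepsilon h$ and changes lengths by a bounded factor. On a subarc that meets only one rounded corner, chord and arclength are comparable. So \eqref{chord} persists for a small fixed $\varepsilon$. The derivative bounds follow by scaling.
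\end{proof}

\section{Proofs of the main results}\label{sec4}

In Section \ref{tube} we embed a model cylinder in $\bR^d$ by a map whose components solve the model equation. In Section \ref{high} we transfer the model operator to $\bR^d$, prove \eqref{inter}, and deduce the negative results. Section \ref{plane} treats the plane and is independent of the other two.

\subsection{\textbf{Key construction: a tube with harmonic coordinates}}\label{tube}

Let $d\ge4$. Fix the objects of Lemmas \ref{wall} and \ref{curve}, and regard $\Gamma$ as a curve in $\bR^d$. The integer $m$ in \eqref{model} will be large, and in this subsection constants do not depend on it. Write
\[
q=w^{-2}e^{\ri\alpha},\qquad w(s)=m^{-2}h(s),\qquad \alpha(s)=\tfrac45\arctan s .
\]
Then $|\alpha|<2\pi/5$ and $|w'|+|w''|\le Cw$.

Let $R(s)$ be the linear isometry of $\bR^{d-1}$ onto $\Gamma'(s)^\perp$ obtained by solving $R'=-\Gamma'(\Gamma'')^TR$ from such an isometry at $s=0$. By Lemma \ref{curve},
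\begin{equation}\label{frame}
|R'|\le C/h,\qquad |(wR)'|\le Cw/h,\qquad |(wR)''|\le Cw/h^2 .
\end{equation}

The torus $\bT_1$ embeds in $\bR^{d-1}$ as a hypersurface, by repeated revolution of a circle. A tubular neighbourhood gives a smooth embedding $Y_1:[-1,1]\times\bT_1\to\bR^{d-1}$. On $[-m,m]\times\bT_m$ put $Y(z)=mY_1(z/m)$. Then
\begin{equation}\label{Y}
|Y(z)-Y(z')|\asymp|z-z'|,\qquad |Y|\le Cm,\qquad |D^2Y|\le C/m .
\end{equation}
The cross-section of the model cylinder is $Z=(-3,3)\times\bT_m$. By periodicity, $\psi$, $E$ and $\widetilde E$ are defined on $\bR\times\bT_m$.

\begin{lemma}\label{embed}
Let $S:\bR\times Z\to[-m,m]\times\bT_m$ and $G:\bR\times Z\to\bR^d$ be $C^1$ maps such that
\begin{gather}
|S(s,z)-S(s,z')|\asymp|z-z'|,\qquad w|\partial_sS|\le C/m,\label{Shyp}\\
|G|+w|\partial_sG|+|D_zG|\le Cw/m .\label{Ghyp}
\end{gather}
If $m$ is large in terms of these constants, then
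\begin{equation}\label{F}
F(s,z)=\Gamma(s)+w(s)R(s)Y(S(s,z))+G(s,z)
\end{equation}
is a $C^1$ diffeomorphism of $\bR\times Z$ onto a bounded open subset of $\bR^d\setminus\{0\}$. Moreover $F\to0$ uniformly as $|s|\to\infty$, and
\begin{equation}\label{DF}
|DF(s,z)(\sigma,\zeta)|\asymp|\sigma|+w(s)|\zeta|\qquad\text{for }(\sigma,\zeta)\in\bR\times\bR^{d-1}.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{frame}--\eqref{Ghyp} and $mw=h/m$ we get
\begin{equation}\label{near}
|F-\Gamma|\le Ch/m,\qquad |\partial_sF-\Gamma'|\le C/m .
\end{equation}
If $|s-s'|\ge m^{-1/2}(h(s)+h(s'))$, then \eqref{chord} and \eqref{near} show that $F(s,z)\ne F(s',z')$ for large $m$.

In the opposite case $h\asymp h(s)$ between $s$ and $s'$, and there $\Gamma'$ differs from $\Gamma'(s)$ by at most $Cm^{-1/2}$. Moving first in $z$ and then in $s$, we find
\begin{align*}
F(s',z')-F(s,z)={}&(s'-s)\Gamma'(s)+w(s)R(s)\big[Y(S(s,z'))-Y(S(s,z))\big]\\
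&+O(m^{-1/2})\big(|s-s'|+w(s)|z-z'|\big).
\end{align*}
The first two terms are orthogonal. So for large $m$,
\[
|F(s',z')-F(s,z)|\asymp|s-s'|+w(s)|z-z'| .
\]
This proves injectivity and \eqref{DF}, and the inverse function theorem shows that $F$ is a diffeomorphism onto an open set. Letting $s'\to\infty$ in \eqref{chord} gives $|\Gamma|\ge ch$. The remaining claims now follow from \eqref{near}.
\end{proof}

On $\bR\times\bR\times\bT_m$ we define the real operators
\begin{equation}\label{A}
\begin{gathered}
\cA=\partial_s^2+w(s)^{-2}\cB_s,\\
\cB_s=\mu^{-1}\cos\alpha(s)\,\big(\Delta_z+E^{kl}D_{y_ky_l}\big)+\sin\alpha(s)\,\kappa(r)\cdot D_y .
\end{gathered}
\end{equation}
Integration by parts, \eqref{w1} and \eqref{w3} give
\begin{equation}\label{eig}
\int_Z(\cB_sf)\,\psi\,dz=-e^{\ri\alpha(s)}\int_Zf\psi\,dz\qquad\text{for }f\in W^2_{1,\mathrm{loc}}(Z).
\end{equation}
Let $b:\bR\to\bR^{d-2}$ be the solution of $b''=\kappa$ with $b(0)=b'(0)=0$.

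\begin{proposition}\label{harm}
For all large $m$ there is a map $F\in C^2(\bR\times Z;\bR^d)$ that satisfies the conclusions of Lemma \ref{embed} and the equation $\cA F=0$.
\end{proposition}

\begin{proof}
For $|r|\le4$ put
\[
S(s,r,y)=\big(r,\ y-\mu\tan\alpha(s)\,b(r)\big),\qquad F_0=\Gamma+wR\,Y(S).
\]
The derivatives of $S$ of first and second order are bounded, and the inverse of $S(s,\cdot)$ has the same form. Since $w\le m^{-2}$, condition \eqref{Shyp} holds.

The shear was chosen so that $\cB_s$ annihilates the locally defined components of $S$:
\[
\cB_sr=0,\qquad \cB_s\big(y-\mu\tan\alpha\,b(r)\big)=\sin\alpha\,\kappa-\sin\alpha\,b''=0 .
\]
By the chain rule, only second derivatives of $Y$ appear in $\cB_s(Y(S))$. Hence $|\cB_sF_0|\le Cw/m$ by \eqref{Y}. Next, Lemma \ref{curve}, \eqref{frame} and \eqref{Y} give $|\partial_s^2F_0|\le C/h=C/(m^2w)$. Therefore
\begin{equation}\label{AF0}
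|\cA F_0|\le\frac{C}{mw}\qquad\text{for }|r|\le4 .
\end{equation}

We correct $F_0$ by solving $\cA G=-\cA F_0$. The function $\Theta=w(s)(17-r^2)$ is a barrier: for $|r|\le4$ and large $m$,
\[
\cA\Theta=w''(17-r^2)-\frac{2\cos\alpha}{\mu w}\le-\frac cw .
\]
Exhaust the strip $\bR\times(-4,4)$ by bounded smooth domains $O_n$. The coefficients of $\cA$ and the function $\cA F_0$ are locally in $C^{1/3}$, and $\cA$ has no zero-order term. By Schauder's theory \cite[Chapter 6]{GT}, the equation $\cA G_n=-\cA F_0$ has a classical solution in $O_n\times\bT_m$ with zero boundary values. Comparing each component with $\pm C\Theta/m$ gives $|G_n|\le Cw/m$. By the interior Schauder estimates, a subsequence converges to a $C^2$ solution $G$ in $\{|r|<4\}$ with $|G|\le Cw/m$.

It remains to estimate the derivatives of $G$. Fix $(s_0,z_0)\in\bR\times Z$, put $w_0=w(s_0)$, and substitute $s=s_0+w_0\sigma$. Consider the unit ball about $(0,z_0)$ in the variables $(\sigma,z)$. There $w\asymp w_0$, so $w_0^2\cA$ is uniformly elliptic, with H\"older continuous leading coefficients and bounded drift. All these bounds are independent of $m$, $s_0$ and $z_0$. By \eqref{AF0},
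\[
|G|+|w_0^2\cA G|\le Cw_0/m
\]
in this ball. The interior $W^2_p$ estimate \cite[Theorem 9.11]{GT} with $p>d$ gives the same bound for $D_{\sigma,z}G$ at the centre. This is \eqref{Ghyp}, and Lemma \ref{embed} applies to $F=F_0+G$.
\end{proof}

\subsection{\textbf{Proofs of Theorem \ref{thmL}, Corollary \ref{small} and Theorem \ref{thmM}}}\label{high}

The statements are stable under dilation. We may therefore replace $B_1$, here and in the definition of local root functions, by a ball $B$ about the origin that contains the closure of $F(\bR\times Z)$.

\begin{proof}[\textbf{Proof of Theorem \ref{thmL}}]
Fix $m$ and $F$ as in Proposition \ref{harm}.

\medskip\noindent\textbf{Step 1: The coefficients.}
Let $A(s,z)$ be the symmetric matrix of leading coefficients of $\cA$. Its quadratic form is comparable to $|\sigma|^2+w^{-2}|\zeta|^2$. By \eqref{DF}, the matrix
\[
a_F=\big(DF\,A\,DF^T\big)\circ F^{-1}
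\]
is bounded and uniformly positive on $F(\bR\times Z)$. It is also locally in $C^{1/3}$. Take $\eta\in C_c^\infty(-2,2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-3/2,3/2]$, and view $\eta(r)$ as a function on $\bR\times Z$. Define
\begin{equation}\label{adef}
a=I+(\eta\circ F^{-1})(a_F-I)\ \text{ in }F(\bR\times Z),\qquad a=I\ \text{ elsewhere}.
\end{equation}
Since $F\to0$ as $|s|\to\infty$, the set $F(\{|r|\le2\})$ is relatively closed in $\bR^d\setminus\{0\}$. Hence $a$ satisfies \eqref{ell} and (i).

\medskip\noindent\textbf{Step 2: The identity \eqref{inter}.}
For $u\in L_{1,\mathrm{loc}}(B\setminus\{0\})$ put
\begin{equation}\label{P}
Pu(s)=\int_Zu(F(s,z))\,\psi(z)\,dz .
\end{equation}
Let $u\in W^2_{1,\mathrm{loc}}(B\setminus\{0\})$. As $F$ is a $C^2$ diffeomorphism, $u\circ F\in W^2_{1,\mathrm{loc}}(\bR\times Z)$, and
\[
\cA(u\circ F)=(a_F^{ij}D_{ij}u)\circ F+\cA F\cdot(Du\circ F).
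\]
The last term is zero, and $a_F=a$ on the image of $\{|r|\le1\}$. Multiply by $\psi$, integrate over $Z$, and use \eqref{eig} with $w^{-2}e^{\ri\alpha}=q$. We obtain $Pu\in W^2_{1,\mathrm{loc}}(\bR)$ and
\[
P\cL u=(Pu)''-q\,Pu\qquad\text{a.e. on }\bR .
\]

\medskip\noindent\textbf{Step 3: Conclusion.}
By \eqref{DF}, $|\det DF|\asymp w^{d-1}$. For $u\in L_{1,\mathrm{loc}}(B)$ this gives
\begin{equation}\label{temp}
\int_\bR|Pu|\,w^{d-1}\,ds\le C\int_{F(\bR\times Z)}|u|\,dx<\infty .
\end{equation}
Let $u_0,\dots,u_k$ satisfy \eqref{chain}, and put $U_j=Pu_j$. Step 2 shows that
\[
U_j''=(q+\lambda)U_j+U_{j-1}.
\]
Since $U_0=0$, Lemma \ref{ode}, \eqref{temp} and induction give $U_j=0$ for all $j$.

For a function $g$ on $\bR$ define
\begin{equation}\label{vg}
v_g=\frac{g(s)\psi(z)}{|\det DF|}\circ F^{-1}\ \text{ in }F(\bR\times Z),\qquad v_g=0\ \text{ elsewhere}.
\end{equation}
If $g\in C_c^\infty(\bR)$, then $v_g$ is continuous with compact support in $B\setminus\{0\}$, and
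\[
\int u_kv_g\,dx=\int_\bR gU_k\,ds=0 .
\]
The map $g\mapsto v_g$ is linear and injective. So $\cV=\{v_g:g\in C_c^\infty(\bR)\}$ has the properties in (ii).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{small}}]
Take $0\ne g_0\in C_c^\infty(\bR)$ and let $g(t)=e^{-tH}g_0$. The growth bound of an analytic semigroup equals the spectral bound of its generator \cite[Section IV.3]{EN}. By Lemma \ref{ode}, we get $\|g(t)\|_{L_2}\le C_\gamma e^{-\gamma t}$ for every $\gamma$.

Since $\Re q\ge0$, the Trotter product formula gives $|e^{-tH}f|\le e^{t\partial_s^2}|f|$. It follows that
\[
\|g(t+1)\|_{L_\infty}\le C\|g(t)\|_{L_2},\qquad |g(t,s)|\le Ce^{t-|s|}.
\]
Taking a geometric mean, we obtain
\begin{equation}\label{gdecay}
|g(t,s)|\le C_\gamma e^{-\gamma t-|s|/2}\qquad\text{for every }\gamma .
\end{equation}
Let $v(t,\cdot)=v_{g(t)}$ as in \eqref{vg}. Since $|\det DF|^{-1}$ grows only polynomially in $s$, the function $v$ has the stated decay.

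Let $\varphi\in C^2(\bR^d)$ and $U=P\varphi$. Both $U$ and $U''-qU=P\cL\varphi$ are bounded, so $U'$ and $U''$ grow at most polynomially. Test the equation $\partial_tg=\partial_s^2g-qg$ with $\eta(s/n)U(s)$ and let $n\to\infty$, using \eqref{gdecay}. The result is
\[
\int_\bR g(t)P\varphi\,ds-\int_\bR g_0P\varphi\,ds=\int_0^t\!\!\int_\bR g(t')\,P\cL\varphi\,ds\,dt' .
\]
After a change of variables this is the required identity for $v$. Since $a$ is real, it holds for $\Re v$ and $\Im v$ separately, and one of them is nonzero at $t=0$.
\end{proof}

In divergence form the drift can be put into the skew part of the matrix, so harmonic coordinates are not needed. Instead we must control the Jacobian of the embedding.

\begin{proof}[\textbf{Proof of Theorem \ref{thmM}}]
\textbf{Step 1: An embedding with prescribed Jacobian.}
On $\bR\times[-m,m]\times\bT_m$, the map $\Gamma+wRY$ has Jacobian determinant $\pm w^{d-1}J$, where
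\[
J(s,z)=|\det DY(z)|\,\big(1-w\,\Gamma''\cdot RY(z)\big).
\]
By Lemma \ref{curve}, \eqref{frame} and \eqref{Y}, for large $m$ we have
\[
J\asymp1,\qquad |D_yJ|\le C,\qquad w|\partial_sJ|\le C/m,
\]
with constants independent of $m$. For $|r|<3$ define $\tau(s,r,y)$ by
\[
\int_0^{\tau}J(s,r',y)\,dr'=r .
\]
Then $\tau$ is smooth, $|\tau|+|D_y\tau|\le C$, $\partial_r\tau=1/J(s,\tau,y)\asymp1$ and $w|\partial_s\tau|\le C/m$. So Lemma \ref{embed} applies with $S=(\tau,y)$ and $G=0$. The resulting map $F$ is smooth, and
\[
|\det DF|=w^{d-1}.
\]

\medskip\noindent\textbf{Step 2: The coefficients.}
Put $\nu=w^{(d-1)/2}$ and $\hat q=q-\nu''/\nu$. The quotient $\nu''/\nu$ is real, bounded and independent of $m$, while $w^{-2}\ge m^4$. Fix $m$ so large that Step 1 applies and $\Re\hat q\asymp w^{-2}$. Define the real matrix $A(s,z)$ by
\begin{align*}
A\,Df\cdot D\varphi={}&\partial_sf\,\partial_s\varphi+\mu^{-1}\Re\hat q\,\big(D_zf\cdot D_z\varphi+\widetilde ED_yf\cdot D_y\varphi\big)\\
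&+\Im\hat q\ b'(r)\cdot\big(D_yf\,\partial_r\varphi-\partial_rf\,D_y\varphi\big).
\end{align*}
The last term is skew, with coefficients bounded by $Cw^{-2}$. Define $a_F$ and $a$ from $A$ as in \eqref{adef}. As before, \eqref{DF} shows that $a$ satisfies \eqref{ell} and (i).

\medskip\noindent\textbf{Step 3: Conclusion.}
For $f\in W^1_{1,\mathrm{loc}}(Z)$, integration by parts with \eqref{w2}, \eqref{w3} and $b''=\kappa$ gives
\begin{gather*}
\int_Z\big(D_zf\cdot D_z\psi+\widetilde ED_yf\cdot D_y\psi\big)\,dz=\mu\int_Zf\psi\,dz,\\
\int_Zb'\cdot\big(D_yf\,\partial_r\psi-\partial_rf\,D_y\psi\big)\,dz=\int_Zf\,\kappa\cdot D_y\psi\,dz=\ri\int_Zf\psi\,dz .
\end{gather*}
Let $u_0,\dots,u_k$ satisfy \eqref{chain} for $\cM$, and let $U_j=Pu_j$ with $P$ as in \eqref{P}. Test the equation for $u_j$ with $(g\psi)\circ F^{-1}$, where $g\in C_c^\infty(\bR)$. A change of variables and the two identities above yield
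\[
-\int_\bR\big(U_j'g'+\hat q\,U_jg\big)\nu^2\,ds=\int_\bR(\lambda U_j+U_{j-1})\,g\,\nu^2\,ds .
\]
Equivalently, $(\nu U_j)''=(q+\lambda)\nu U_j+\nu U_{j-1}$. Lemma \ref{ode}, \eqref{temp} and induction again give $U_j=0$ for all $j$. The functions \eqref{vg} with $g\in C_c^\infty(\bR)$ form the required space $\cV$.
\end{proof}

\begin{remark}[The restriction $d\ge4$]
It enters twice. Lemma \ref{wall} uses the three variables $r$, $y_1$, $y_2$ in addition to $s$. Also, if $4/5$ is replaced by an exponent $\beta$, ellipticity of \eqref{A} requires $\beta<1$, while the tube has finite volume only when $\beta(d-1)>2$. A three-dimensional example, if there is one, would need a different construction.
\end{remark}

\subsection{\textbf{Proof of Theorem \ref{thm2}}}\label{plane}

We need a resolvent estimate whose constants do not involve the modulus of continuity of $a$. For sup-norm resolvent estimates with continuous coefficients, see \cite{AS}. We use the Krylov--Safonov Harnack inequality \cite{KS}, \cite[Chapter VII]{Li} in the following form. If $v\ge0$ is a strong solution of $(\partial_t-\cL)v=f$ in $(-4,1)\times(x_0+B_{r_1})$, then
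\begin{equation}\label{harnack}
v(-\pi,x_0)\le C(d,\delta,r_1)\big(v(0,x_0)+\|f\|_{L_\infty}\big).
\end{equation}
Here $\partial_tv$ and $D^2v$ are assumed to be locally in $L_{d+1}$.

\begin{lemma}\label{sector}
Let $\Omega\subset\bR^d$ be a bounded smooth domain. There are $\varepsilon>0$ and $C$, depending only on $\delta$ and $\Omega$, with the following property. Let $a$ be smooth, symmetric and satisfy \eqref{ell}, and let $u\in W^2_{d+1}(\Omega)$ vanish on $\partial\Omega$. Then
\[
|\lambda|\,\|u\|_{L_\infty}\le C\|(\lambda-\cL)u\|_{L_\infty}
\]
for all $\lambda$ in the set $\Sigma=\{\omega,\ \omega(-\varepsilon+\ri),\ \omega(-\varepsilon-\ri):\ \omega\ge1\}$.
\end{lemma}

\begin{proof}
We may assume that $\|u\|_{L_\infty}=1=u(x_0)$ for some $x_0\in\Omega$. For $\lambda>0$ the estimate follows from the maximum principle applied to $\Re u$.

Next let $f=(\ri\omega-\cL)u$ with $\omega\ge1$. We claim that $\|f\|_{L_\infty}\ge c_0\omega$ with $c_0=c_0(\delta,\Omega)>0$. A dilation by the factor $\sqrt\omega$ reduces the claim to $\omega=1$. The dilated domain satisfies the exterior ball condition with the same radius $r_0$ as $\Omega$.

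We may assume $\|f\|_{L_\infty}\le1$, so that $|\cL u|\le2$. Let $x_1$ be the centre of an exterior ball. In $|x-x_1|<2r_0$, compare $\Re u$ with the barrier $C(r_0^{-n}-|x-x_1|^{-n})$, where $n$ and $C$ are large. This bounds $\Re u(x)$ by a constant times the distance from $x$ to the boundary. Hence a ball about $x_0$ of some radius $r_1=r_1(d,\delta,r_0)$ lies in the domain. The function
\[
v(t,x)=1-\Re\big(e^{\ri t}u(x)\big)
\]
is nonnegative and satisfies $|(\partial_t-\cL)v|\le|f|$. Also $v(0,x_0)=0$ and $v(-\pi,x_0)=2$. So \eqref{harnack} gives $2\le C\|f\|_{L_\infty}$, which proves the claim.

By complex conjugation the claim also holds with $-\ri\omega$ in place of $\ri\omega$. The lemma follows from the triangle inequality with $\varepsilon=c_0/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We first show that
\begin{equation}\label{L2}
\|u\|_{L_\infty}\le C(\delta,\Omega)\,\|(\lambda-\cL)u\|_{L_2}\qquad\text{for }u\in\cD,\ \lambda\in\Sigma .
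\end{equation}
For fixed $u$, the right side passes to the limit under mollification of $a$. So we may assume that $a$ is smooth.

Put $f=(\lambda-\cL)u$, and let $u_0\in\cD$ solve $-\cL u_0=f$. Since $d=2$, Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} gives $\|u_0\|_{L_\infty}\le C(\delta,\Omega)\|f\|_{L_2}$. The function $\cL(u-u_0)=\lambda u$ is bounded, so $u-u_0\in W^2_3(\Omega)$. Moreover
\[
(\lambda-\cL)(u-u_0)=-\lambda u_0 .
\]
Lemma \ref{sector} now gives $\|u-u_0\|_{L_\infty}\le C\|u_0\|_{L_\infty}$, and \eqref{L2} follows.

Return to measurable $a$, and let $\Delta_D$ be the Dirichlet Laplacian. We have $\cL^{-1}=\Delta_D^{-1}(\Delta\cL^{-1})$. The second factor is bounded on $L_2(\Omega)$, and the $k$th singular value of the first is $O(1/k)$. Hence $\cL^{-1}\in\mathfrak S_p$ for every $p>1$. By \eqref{L2} and the Fredholm alternative, $(\lambda-\cL)^{-1}$ exists and is uniformly bounded on $L_2(\Omega)$ for $\lambda\in\Sigma$.

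The three rays containing $\Sigma$ cut the plane into sectors of opening less than $\pi$. Proposition \ref{DS}, with $p$ close to $1$, gives completeness in $L_2(\Omega)$. Finally, the isomorphism $\cL^{-1}:L_2(\Omega)\to\cD$ maps root functions to root functions, so they are complete in $\cD$ as well.
\end{proof}

\end{document}
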